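\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\Ev}{\mathcal{E}v}
\newcommand{\affu}[1]{\tilde{\mathcal U}_{\triangle}(#1)}
\newcommand{\naffu}[1]{\tilde{\mathcal U}(#1)}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\R}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\ol}{\overline{\lambda}}
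\newcommand{\cu}{\mathord{\cup}}
\newcommand{\ca}{\mathord{\cap}}
\newcommand{\rr}{\rightarrow}
\newcommand{\lr}{\leftarrow}

\title[A short construction of evaluation 2-functors]
{A short construction of evaluation 2-functors for Kac--Moody 2-categories of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mackaay, Macpherson and Vaz that the
evaluation map for extended quantum affine $\mathfrak{sl}_3$ lifts to a 2-functor
with values in a homotopy 2-category. The main point is that polynomials in the
dots can be cancelled in that homotopy 2-category. The proof does not use the
categorified braid group action, and it works for $\mathfrak{sl}_n$ for all $n\geq 3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Jimbo's evaluation map \cite{Jimbo} turns representations of quantum
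$\mathfrak{gl}_n$ into representations of quantum affine $\mathfrak{sl}_n$. Both
algebras have categorical counterparts, the Kac--Moody 2-categories of Khovanov
and Lauda \cite{KL3} and Rouquier \cite{Rou}. With the signs of \cite{MSV,MT},
these are denoted $\naffu n$ and $\affu n$. The evaluation map sends the two affine
generators to iterated $q$-commutators, so a lift of it should send them to
complexes. Mackaay, Macpherson and Vaz conjectured that for every $n\geq3$ there
is such a lift
\[
\Ev\colon\affu n\longrightarrow K^b(\naffu n),
\]
and they proved this for $n=3$ \cite[Theorem 4.1]{MMV}.

Their proof compares $\Ev$, two colours at a time, with the categorified braid
group action of Abram, Lamberto-Egan, Lauda and Rose \cite{ALELR}. It therefore
rests on the long diagrammatic verification in that paper. It also needs a series
of auxiliary 2-isomorphisms to match the conventions, and a separate calculation
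for the relations with three colours.

In this paper we prove their theorem directly, and for all $n\geq3$
(Theorem~\ref{thm:main}). We know of no earlier proof for $n>3$. There are two
steps. First, the crossings that we need are obtained from the intertwiners of
the KLR algebra by removing polynomial factors. Intertwiners are natural and their
double crossings are polynomials, so the relations are easy to check once they
have been multiplied by a suitable polynomial in the dots. Second, such
polynomials can be cancelled (Proposition~\ref{prop:cancel}). This is a short
argument with a Koszul complex, and it removes the need to write down any
homotopies. The only substantial result that we quote is the basis theorem of
\cite{KL3} in finite type $A$.

For $n=3$ our 2-functor sends each generator to the same diagrams as the one in
\cite{MMV}. Some of the signs printed in the arXiv version of that paper need to be
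corrected, and it is the corrected statement that we prove.
Appendix~\ref{sec:signs} gives the comparison.

Several ingredients come from earlier work. Dividing intertwiners by polynomials
is how Kang, Kashiwara and Kim construct R-matrices \cite{KKK}. The complex $X$
below resolves a root module of Brundan, Kleshchev and McNamara, and the nil-Hecke
action on its powers is a case of their results in \cite[\S3]{BKM}; we reprove
what we need. Proposition~\ref{prop:cancel} is a depth argument of the kind
familiar from the acyclicity lemma \cite{PS}. Working at generic values of the dots
is central to \cite{Web}, and deducing some Kac--Moody relations from the others is
the theme of \cite{CL,Bru}. In related directions, McNamara uses the braid group
action to restrict 2-representations to faces of a root system \cite{McN}, and
Qunell builds 2-representations modelled on the evaluation map \cite{Qun}. We do
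not address the further conjecture of \cite{MMV} that $\Ev$ extends to
$K^b(\affu n)$.

Section~\ref{sec:decat} recalls the evaluation map, and Section~\ref{sec:KM} the
2-categories. In Section~\ref{sec:Ev} we define $\Ev$ and state the theorem.
Section~\ref{sec:cancel} contains the cancellation result, and
Section~\ref{sec:proof} the proof of the theorem.

\section{The decategorified setting}\label{sec:decat}

Fix $n\geq3$ and $t\in\bZ$, and put $r=n-1$. Weights are elements $\lambda\in\bZ^n$,
and indices are read modulo $n$. The simple roots are $\alpha_i=e_i-e_{i+1}$. We write
\[
i\cdot j=(\alpha_i,\alpha_j),\qquad \ol_i=\lambda_i-\lambda_{i+1},\qquad
|\lambda|=\lambda_1+\dots+\lambda_n,\qquad S(\lambda)=\lambda_1+\lambda_n+t-1 .
\]
Note that $S(\lambda\pm\alpha_n)=S(\lambda)$.

Idempotented extended quantum affine $\mathfrak{sl}_n$ has generators $1_\lambda$,
$E_i1_\lambda$, $F_i1_\lambda$ for $1\leq i\leq n$, and idempotented quantum
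$\mathfrak{gl}_n$ has those with $i\leq r$. For $\xi\in\{0,1\}^{r-1}$ let
$|\xi|=\sum_j\xi_j$ and
\[
E_\xi=E_r^{1-\xi_{r-1}}\cdots E_2^{1-\xi_1}\,E_1\,E_2^{\xi_1}\cdots E_r^{\xi_{r-1}} .
\]
This word contains each of $E_1,\dots,E_r$ once, and $E_{j+1}$ is to the left of $E_j$
exactly when $\xi_j=0$. Let $F_\xi$ be the reversed word, with $F$ in place of $E$.
In the normalization of \cite[\S2]{MMV}, the evaluation map $\ev^t_n$ fixes the
idempotents and the generators with $i\leq r$, and
\begin{equation}\label{eq:ev}
\ev^t_n(E_n1_\lambda)=q^{S(\lambda)}\sum_\xi(-q)^{|\xi|}F_\xi1_\lambda,\qquad
\ev^t_n(F_n1_\lambda)=q^{-S(\lambda)}\sum_\xi(-q)^{-|\xi|}E_\xi1_\lambda .
\end{equation}

\section{Kac--Moody 2-categories}\label{sec:KM}

\subsection{Definition}
We write the usual string diagrams as formulas. Juxtaposition of 2-morphisms is
vertical composition, with the rightmost factor at the bottom. The symbols $x_a$ and
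$\tau_a$ denote a dot on the $a$-th strand from the left and a crossing of strands
$a$ and $a+1$. A 2-morphism $M\langle a\rangle\to N\langle b\rangle$ has degree $b-a$,
the shift $\langle1\rangle$ decategorifies to $q$, and $\Hom$ is the sum over all degrees.

Let $\varepsilon(i,j)$ be $1$ if $i\equiv j+1$, be $-1$ if $i\equiv j-1$, and be $0$
otherwise. Put $Q_{ii}=0$, put $Q_{ij}=1$ if $i\cdot j=0$, and put
$Q_{ij}(u,v)=\varepsilon(i,j)(u-v)$ if $i\cdot j=-1$.

\begin{defn}[\cite{MSV,MT}]\label{def:KM}
The graded $\bQ$-linear 2-category $\affu n$ has objects $\lambda\in\bZ^n$. Its
1-morphisms are sums of shifts of words in the upward letters
$\E_i\colon\lambda\to\lambda+\alpha_i$ and the downward letters
$\F_i\colon\lambda\to\lambda-\alpha_i$, with colours $1\leq i\leq n$. The 2-morphisms are
generated by dots $x\colon\E_i\to\E_i$ of degree $2$, crossings
$\tau=\tau^{ij}\colon\E_i\E_j\to\E_j\E_i$ of degree $-i\cdot j$, and cups and caps
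\begin{align*}
\cu&\colon\one_\lambda\to\F_i\E_i\one_\lambda,&
\ca'&\colon\F_i\E_i\one_\lambda\to\one_\lambda&&\text{of degree }1+\ol_i,\\
\cu'&\colon\one_\lambda\to\E_i\F_i\one_\lambda,&
\ca&\colon\E_i\F_i\one_\lambda\to\one_\lambda&&\text{of degree }1-\ol_i .
\end{align*}
We number the relations as in \cite{MMV}.
\begin{enumerate}[leftmargin=5.2em,itemsep=4pt]
\item[(KM1--3)] The pairs $(\cu,\ca)$ and $(\cu',\ca')$ satisfy the zigzag relations, and
dots and crossings are cyclic. Thus isotopic diagrams are equal.
\end{enumerate}
We write $M^*$ for the dual of a word and $f^*$ for the half turn of a 2-morphism.
For $f\colon MN\to NM$, the clockwise and anticlockwise quarter turns are denoted
\[
f^\rr\colon NM^*\to M^*N,\qquad f^\lr\colon N^*M\to MN^* .
\]
Downward dots and crossings are $x^*$ (also written $x$) and $\tau^*$. Sideways
crossings are $\sigma=\tau^\rr$ and $\sigma'=\tau^\lr$.
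\begin{enumerate}[leftmargin=5.2em,itemsep=4pt]
\item[(KM4)] $\tau^2=Q_{ij}(x_1,x_2)$ on $\E_i\E_j$.
\item[(KM5)] $\tau x_1-x_2\tau=x_1\tau-\tau x_2=\delta_{ij}$ on $\E_i\E_j$.
\item[(KM6)] $\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2=\delta_{ik}\,\varepsilon(i,j)$ on $\E_i\E_j\E_k$.
\item[(KM7)] Sideways crossings of distinct colours are mutually inverse. For a single
colour $i$, with the bubbles $O^\pm_{i,c}$ defined below,
\begin{align*}
\sigma'\sigma&=1+\sum_{a+b+c=\ol_i-1}O^-_{i,c}\;x^a\cu'\ca\,x^b&&\text{on }\E_i\F_i\one_\lambda,\\
\sigma\sigma'&=1+\sum_{a+b+c=-\ol_i-1}O^+_{i,c}\;x^a\cu\,\ca'x^b&&\text{on }\F_i\E_i\one_\lambda .
\end{align*}
\item[(KM8--9)] There are series $O_i^\pm(u)=\sum_{c\geq0}O^\pm_{i,c}\,u^{\mp\ol_i-c}$, with
$O^\pm_{i,c}\in\End(\one_\lambda)$ of degree $2c$, such that
\[
O^+_{i,0}=(-1)^{\lambda_{i+1}}=-O^-_{i,0},\qquad O_i^+(u)O_i^-(u)=-1,
\]
and such that for all $k\geq0$
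\[
\ca\,x^k\cu'=\Res_u u^kO^+_i(u),\qquad \ca'x^k\cu=\Res_u u^kO^-_i(u).
\]
\end{enumerate}
The 2-category $\naffu n$ is defined in the same way, using the colours $1,\dots,r$.
\end{defn}

Here $\Res_u$ is the coefficient of $u^{-1}$. The conditions in (KM8--9) determine the
series uniquely; their remaining coefficients are the fake bubbles. We set
$O^\pm_{i,c}=0$ for $c<0$.

\begin{rem}
The sums in (KM7) are printed with a minus sign in the arXiv version of \cite{MMV}. The
plus sign is forced by (KM8). Indeed, for $\ol_i=1$ the curl $\sigma\cu'$ is zero and
$O^-_{i,0}\,\ca\cu'=-1$.
\end{rem}

\subsection{Some additional relations}
Let $x_\E$ and $x_\F$ be the dots on the two letters of $\E_i\F_i$ or $\F_i\E_i$.
Rotating (KM5) gives, for $y=x_\E$ and for $y=x_\F$,
\begin{equation}\label{eq:side}
y\sigma-\sigma y=\cu\,\ca,\qquad \sigma'y-y\sigma'=\cu'\ca' .
\end{equation}
Hence $x_\E-x_\F$ commutes with $\sigma$ and $\sigma'$. It also kills cups.

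We use the standard bubble slides \cite{KL3,BHLW}. For $i\neq j$, the $i$-coloured
bubbles on the two sides of an upward $j$-coloured strand satisfy
\begin{equation}\label{eq:slide}
O_i^+(u)_{\rm left}=Q_{ij}(u,x)\,O^+_i(u)_{\rm right},\qquad
O_i^-(u)_{\rm right}=Q_{ij}(u,x)\,O^-_i(u)_{\rm left}.
\end{equation}

The following is \cite[Theorem 1.3]{KL3}. It applies to our signs because in finite
type $A$ they differ from those of \cite{KL3} by a rescaling of the generators
\cite{MSV,Lau}.

\begin{thm}[Basis theorem]\label{thm:basis}
In $\naffu n$, the algebra $\End(\one_\lambda)$ is a polynomial algebra on bubbles of
positive degree. Let $M,N$ be words. For each matching of their letters that respects
colours and orientations, choose a diagram with the least number of crossings and a
point on each of its strands. These diagrams, with arbitrary numbers of dots at the
chosen points, form a basis of $\Hom(M,N)$ over the algebra of bubbles in the rightmost
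region. The same holds for the leftmost region.
\end{thm}

Let $\R$ be the KLR category, generated by upward dots and crossings of colours
$1,\dots,r$. Between upward words, $\Hom=\Hom_\R\otimes\End(\one_\lambda)$. By (KM4--6), a
diagram in $\R$ with $\ell$ crossings is a combination of basis diagrams with at most
$\ell$ crossings \cite{KL1}.

\subsection{Intertwiners}
In $\R$, define $\varphi\colon\E_i\E_j\to\E_j\E_i$ by
\[
\varphi=\tau\quad(i\neq j),\qquad \varphi=x_1\tau-\tau x_1=(x_1-x_2)\tau-1\quad(i=j).
\]
For upward words $M,N$, let $w_{M,N}\colon MN\to NM$ be the diagram in which each strand
of $M$ crosses each strand of $N$ once. Replacing every $\tau$ in it by $\varphi$ gives
$\varphi_{M,N}$. In the next lemma, $a$ is a strand of $M$ of colour $i$, and $b$ is a
strand of $N$ of colour $j$.

\begin{lem}\label{lem:phi}
\begin{enumerate}[\rm(a)]
\item $\varphi_{M,N}$ is natural in $M,N\in\R$. In particular, dots slide through it.
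\item $\varphi_{N,M}\varphi_{M,N}=\prod_{a,b:\,i\neq j}Q_{ij}(x_a,x_b)$.
\item $\varphi_{M,N}=\prod_{a,b:\,i=j}(x_b-x_a)\,w_{M,N}$ plus diagrams with fewer crossings.
\item Both composites of $\varphi_{M,N}^\rr$ and $\varphi_{N,M}^\lr$ are equal to
$\prod_{a,b:\,i=j}\bigl(-(x_a-x_b)^2\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) are \cite[Lemma 1.3.1]{KKK}, where the crossing of equal colours has
the opposite sign. They can be read off from the faithful polynomial representation, in
which each $\varphi$ acts as a transposition times a polynomial. Part (c) follows by
expanding. For (d), rotating $\varphi=x_1\tau-\tau x_1$ gives
\begin{equation}\label{eq:rot}
\varphi^\rr=(x_\E-x_\F)\sigma,\qquad\varphi^\lr=(x_\F-x_\E)\sigma' .
\end{equation}
Since $x_\E-x_\F$ kills cups, (KM7) shows that both composites are $-(x_\E-x_\F)^2$. For
distinct colours both composites are $1$. For longer words, undo the bigons one at a time.
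\end{proof}

\subsection{Complexes}
Put $K=K^b(\naffu n)$. The spaces $\Hom_K$ consist of homotopy classes of chain maps of
homological degree zero. We use the Koszul sign rule throughout. That is, each term of
a complex is tensored with a line in its homological degree, and these lines carry the
usual symmetry and duality of super vector spaces. We suppress associators.

A bounded complex $A$ then has a dual $A^*$, formed from the duals of its terms. Its cups
and caps are signed sums of nested cups and caps. They are chain maps satisfying the
zigzag relations, and all chain maps are cyclic. So diagrams in $K$ are again isotopy
invariant.

Only two facts about the signs are needed. First, a closed loop labelled $A$ is the sum of
the loops labelled by its terms $A^p$, with signs $(-1)^p$. Second, for complexes $A,B$
over $\R$, the maps $(-1)^{pq}\varphi_{A^p,B^q}$ form a chain map
$\varphi_{A,B}\colon AB\to BA$ which is natural in $A$ and $B$, and these signs cancel in
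parallel and in antiparallel bigons. Thus Lemma~\ref{lem:phi}(a),(b),(d) hold termwise for
complexes.

\section{The evaluation 2-functor}\label{sec:Ev}

\subsection{The complexes $X$ and $Y$}
Define complexes over $\R$ by
\[
X_1=\E_1,\qquad
X_k=\Cone\bigl(\varphi\colon X_{k-1}\E_k\langle-1\rangle\to\E_kX_{k-1}\bigr),\qquad X=X_r,
\]
and let $Y=X^*$. The terms of $X$ are the words $\E_\xi\langle-|\xi|\rangle$, in homological
degree $-|\xi|$. The differential changes one $\xi_j$ from $1$ to $0$, by moving the strand
of colour $j+1$ to the left across the colours $1,\dots,j$. The terms of $Y$ are the words
$\F_\xi\langle|\xi|\rangle$, in homological degree $|\xi|$. Put $W=X^0=\E_r\cdots\E_2\E_1$.

Let $y_j$ be the dot on the strand of colour $j$ in $X$, or in $Y$. Since no colour is
repeated, $y_j$ commutes with every morphism of $\R$ between terms of $X$. In particular
it is a chain map. We call $z=y_2$ \emph{the dot on $X$}, or on $Y$. When several such
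letters are present, we write $z_a$ for the dot on the $a$-th one.

\begin{lem}\label{lem:res}
Let $M$ be an upward word.
\begin{enumerate}[\rm(a)]
\item The complex $\Hom_\R(M,X)$ is exact unless $M=W$. For $M=W$ its cohomology lies in
degree zero and equals $\bQ[y_1,\dots,y_r]/(y_{j+1}-y_j)_{j<r}=\bQ[z]$.
\item Let $A,B\in\{\E_1,\dots,\E_r,X\}$. The cohomology of $\Hom_\R(M,AB)$ lies in degree
zero. It is free over the polynomial ring in the dots on $A$ and $B$, with one basis
diagram for each way of writing $M$ as a shuffle of $A^0$ and $B^0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume that $M$ contains each colour once. Then $\Hom_\R(M,\E_\xi)$ is free of
rank one over $\bQ[y_1,\dots,y_r]$, generated by the minimal diagram. By (KM4) and (KM6),
the differential in direction $j$ multiplies generators by $\pm f_j$. Here $f_j=1$ if $\E_j$
is to the left of $\E_{j+1}$ in $M$, and $f_j=y_{j+1}-y_j$ otherwise. So we have the Koszul
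complex of $f_1,\dots,f_{r-1}$. Some $f_j$ equals $1$ unless $M=W$, and for $M=W$ the sequence
is regular.

(b) By the basis theorem, $\Hom_\R(M,AB)$ is the direct sum of the complexes
$\Hom_\R(M',A)\otimes\Hom_\R(M'',B)$, over all ways of writing $M$ as a shuffle of two words
$M'$ and $M''$. Apply (a).
\end{proof}

\begin{lem}\label{lem:hom}
The following hold in $K^b(\R)$. In each case $w$ denotes the unique class whose
component in homological degree zero is represented by the block crossing $w_{M,N}$.
\begin{enumerate}[\rm(a)]
\item $\End(X)=\bQ[z]$, and $y_j=z$ for all $j$.
\item $\Hom(X\E_i,\E_iX)$ for $i>1$, and $\Hom(\E_iX,X\E_i)$ for $i<r$, are free over
$\bQ[x,z]$ with basis $w$.
\item $\End(XX)$ is free over $\bQ[z_1,z_2]$, acting at the top, with basis $1,w$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be the source and $Z'$ the target. We show that $\Hom_\R(Z^p,Z')$ is exact for all
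$p<0$. Restriction to the subcomplex $Z^0$ then identifies $\Hom(Z,Z')$ with
$H^0\Hom_\R(Z^0,Z')$, which is given by Lemma~\ref{lem:res}. For (a) this is immediate.

For (b), suppose that $\E_\xi\E_i$ is a shuffle of $\E_i$ and $W$, with $i>1$. Its last letter
cannot come from $W$, which ends in $\E_1$. So $\xi=0$, and there is exactly one shuffle.
For $\E_i\E_\xi$ with $i<r$, look at the first letter instead.

For (c), suppose that $\E_\xi\E_{\xi'}$ is a shuffle of two copies of $W$. Then $\E_\xi$ is a
shuffle of two initial segments of $W$. It contains $\E_r$ only once, so one of the segments
is empty. Hence $\xi=\xi'=0$, and the two shuffles are the identity and $w_{W,W}$.
\end{proof}

Together with the basis theorem, part (a) gives
\begin{equation}\label{eq:EndY}
\End_K(Y)=\End(\one_\lambda)[z],
\end{equation}
where $\lambda$ is the weight on either chosen side of $Y$.

\subsection{Crossings}
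Define $\beta_i\colon X\E_i\to\E_iX$ and $\beta_i'\colon\E_iX\to X\E_i$, together with
polynomials $p_i,p_i'$, by
\[
(\beta_i,p_i)=\begin{cases}(w,\;x-z)&i>1,\\(\varphi_{X,\E_1},\;1)&i=1,\end{cases}
\qquad
(\beta'_i,p'_i)=\begin{cases}(w,\;z-x)&i<r,\\(\varphi_{\E_r,X},\;1)&i=r.\end{cases}
\]
Lemmas~\ref{lem:phi}(c) and \ref{lem:hom}(b) give
\begin{equation}\label{eq:beta}
\varphi_{X,\E_i}=p_i\beta_i,\qquad\varphi_{\E_i,X}=p_i'\beta_i' .
\end{equation}

Next put $\Delta=z_1-z_2$. By Lemmas~\ref{lem:phi}(c) and \ref{lem:hom}(c), we have
$\varphi_{X,X}=\Delta^rw+b$ for some $b\in\bQ[z_1,z_2]$. The class $w$ has degree $-2$, and
$\End(XX)$ is zero in degree $-4$, so $w^2=0$. Therefore $\varphi_{X,X}\,w=bw$, and
\[
b(z_2,z_1)\,b(z_1,z_2)\,w=\varphi_{X,X}^2\,w=(-1)^{r-1}\Delta^{2r-2}w
\]
by Lemma~\ref{lem:phi}(a),(b). Unique factorization gives $b=\nu\Delta^{r-1}$ with
$\nu=\pm1$. We define $T=-\nu w$ and $s=\Delta T-1$. Then
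\begin{equation}\label{eq:T}
T^2=0,\qquad\varphi_{X,X}=-\nu\,\Delta^{r-1}s .
\end{equation}

\subsection{The definition of $\Ev$}
Let $\Ev$ be the identity on objects and on all generators that involve only the colours
$1,\dots,r$. On the remaining generators it is given as follows.
\begin{itemize}[itemsep=4pt]
\item $\Ev(\E_n\one_\lambda)=Y\one_\lambda\langle S(\lambda)\rangle$ and
$\Ev(\F_n\one_\lambda)=X\one_\lambda\langle-S(\lambda)\rangle$.
\item The dot of colour $n$ goes to $z$.
\item For $i\leq r$,
\[
\Ev(\tau^{in})=\beta_i^\rr,\qquad\Ev(\tau^{ni})=(\beta_i')^\lr,\qquad\Ev(\tau^{nn})=-T^* .
\]
\item The cup $\cu$ and the cap $\ca$ of colour $n$ go to the cup $\one_\lambda\to XY$ and the
cap $YX\to\one_\lambda$. The cup $\cu'$ and the cap $\ca'$ go to the other cup and cap, each
multiplied by $\kappa=(-1)^{|\lambda|+r}$.
\end{itemize}

\begin{thm}\label{thm:main}
For all $n\geq3$ and $t\in\bZ$, these assignments define a degree-preserving $\bQ$-linear
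2-functor $\Ev\colon\affu n\to K^b(\naffu n)$, and $\Ev$ decategorifies to $\ev_n^t$.
\end{thm}

\section{Cancelling dots}\label{sec:cancel}

Let $A$ and $B$ be words in the upward letters $\E_1,\dots,\E_r,X$ and the downward letters
$\F_1,\dots,\F_r,Y$. Call $X$ and $Y$ \emph{thick}. The upward letters of $B$ and the downward
letters of $A$ are the \emph{heads}; these are the places where the strands of a diagram
$A\to B$ end. The other letters are the \emph{tails}. The dot on each letter acts on
$\Hom_K(A,B)$ by composition.

\begin{prop}\label{prop:cancel}
Suppose that there are as many thick heads as thick tails.
\begin{enumerate}[\rm(a)]
\item $\Hom_K(A,B)$ is torsion-free over the polynomial ring with one dot for each head.
The same holds for the tails.
\item If $D\in\End_K(A)$ commutes with all dots on $A$ and is killed by a nonzero polynomial
in them, then $D=0$.
\end{enumerate}
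\end{prop}

\begin{proof}
(a) Let $k$ be the number of thick heads and put $m=k(r-1)$. Let $C$ be the Hom complex from
$A$ to $B$, so that $\Hom_K(A,B)=H^0(C)$. A thick head contributes homological degrees between
$-(r-1)$ and $0$ to $C$, and a thick tail contributes degrees between $0$ and $r-1$. Hence
$C^p=0$ for $p<-m$.

Let $P$ be the polynomial ring with one variable $x$ for each thin head and $r$ variables
$y_1,\dots,y_r$ for each thick head. In the basis theorem, choose the marked points next to
the heads. This shows that $C$ is a bounded complex of free $P$-modules.

Let $f_1,\dots,f_m\in P$ be the differences $y_{j+1}-y_j$ at the thick heads. They form a regular
sequence, and $\bar P=P/(f_1,\dots,f_m)$ is the polynomial ring in the statement. By
Lemma~\ref{lem:hom}(a), each $f_l$ acts null-homotopically on $C$. The homotopy is $P$-linear,
because it comes from morphisms of $\R$ between terms of $X$, and these commute with all $y_j$.

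The cone of a null-homotopic endomorphism of $C$ is isomorphic to $C\oplus C[1]$. By induction,
$C[m]$ is a direct summand of $C\otimes_P\mathrm{Kos}(f_1,\dots,f_m)$. This last complex is
quasi-isomorphic to $C\otimes_P\bar P$, which starts in degree $-m$. So there are $P$-linear
injections
\[
H^0(C)\hookrightarrow H^{-m}(C\otimes_P\bar P)\hookrightarrow C^{-m}\otimes_P\bar P ,
\]
and the right-hand side is a free $\bar P$-module. The proof for the tails is the same, since
there are also $k$ thick tails.

(b) Each letter of $A$ is a head either in the source or in the target. As $D$ commutes with the
dots, it is killed by a nonzero polynomial in the dots at the heads. Apply (a).
\end{proof}

The hypothesis of the proposition holds in all the applications below.

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Degrees and decategorification}
Taking Euler characteristics of $Y\langle S(\lambda)\rangle$ and $X\langle-S(\lambda)\rangle$
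gives \eqref{eq:ev}.

The nested cup $\one_\lambda\to\F_\xi\E_\xi$ has degree $\sum_{i\leq r}(1+\ol_i)-(r-1)=1-\ol_n$,
because each pair of adjacent colours contributes $-1$. The other cups and caps are similar, and
the shifts $\pm S(\lambda)$ cancel. The maps $z$ and $T$ have degrees $2$ and $-2$. Finally, $\beta_i$
has degree $\delta_{i1}-\delta_{ir}=S(\lambda+\alpha_i)-S(\lambda)$ and $\beta_i'$ has the opposite
degree. So after shifting they have degree zero, as sideways crossings should. Thus $\Ev$ preserves
degrees.

It remains to check the relations in which the colour $n$ occurs.

\subsection{Upward strands}
When all letters are upward, the heads are the letters of the target. By
Proposition~\ref{prop:cancel}(a), any nonzero polynomial in the dots at the top can then be cancelled.

\begin{lem}\label{lem:up}
The following hold in $K$.
\begin{enumerate}[\rm(a)]
\item Dots slide through $\beta_i$ and $\beta_i'$, and these two maps are mutually inverse.
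\item The maps $z$ and $T$ satisfy {\rm(KM4--6)} for a single colour.
\item The composites $X\E_j\E_k\to\E_j\E_kX$ and $\E_j\E_kX\to X\E_j\E_k$, formed from the maps $\beta$
and $\beta'$, commute with $\tau^{jk}$. The composites $XX\E_j\to\E_jXX$ and $\E_jXX\to XX\E_j$ commute
with $T$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Dots slide through $\varphi$, so the first claim follows from \eqref{eq:beta} by cancelling. By
Lemma~\ref{lem:phi}(b), both composites of $\varphi_{X,\E_i}$ and $\varphi_{\E_i,X}$ are $p_ip_i'$: the colour
$i-1$, if present, contributes $x-z$, and the colour $i+1$, if present, contributes $z-x$. Cancel $p_ip'_i$.

(b) Cancelling $\Delta^{r-1}$ in \eqref{eq:T} gives $sz_1=z_2s$ and $sz_2=z_1s$. Since $\Delta T=s+1$, we get
\[
\Delta(Tz_1-z_2T)=\Delta=\Delta(z_1T-Tz_2),
\]
and (KM5) follows. We already know that $T^2=0$.

For (KM6), put $p=(z_1-z_2)(z_1-z_3)$. It is symmetric in $z_2,z_3$, so it commutes with $T_2$. By
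\eqref{eq:T} we have $\varphi_{XX,X}=p^{r-1}s_1s_2$, so naturality and cancellation give
$s_1s_2T_1=T_2s_1s_2$. Now
\[
s_1s_2=p\,T_1T_2-(z_1-z_3)T_2-(z_1-z_2)T_1+1 .
\]
Using (KM5) and $T^2=0$, we find
\begin{align*}
s_1s_2T_1&=p\,T_1T_2T_1-(z_1-z_3)T_2T_1+T_1,\\
T_2s_1s_2&=p\,T_2T_1T_2-(z_1-z_3)T_2T_1+T_1 .
\end{align*}
Subtract and cancel $p$.

(c) The map $\varphi_{X,\E_j\E_k}$ commutes with $\tau^{jk}$ by naturality. It is the first composite
multiplied by $p_j(x_1,z)\,p_k(x_2,z)$. This polynomial slides through $\tau^{jk}$, being symmetric in
$x_1,x_2$ when $j=k$, so we may cancel it. The same argument applies to $\varphi_{XX,\E_j}$ and $T$, with
the symmetric polynomial $p_j(x,z_1)\,p_j(x,z_2)$. The other two composites are the inverses of these.
\end{proof}

\subsection{Relations (KM1--5)}
Relations (KM1--3) hold because diagrams in $K$ are isotopy invariant. The sign $\kappa$ does no harm: it is
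the same in all regions of a diagram, and it occurs an even number of times in each zigzag or rotation.

Rotating Lemma~\ref{lem:up}(a) gives (KM5) for distinct colours. It also gives (KM7) for distinct colours,
since the sideways crossings of colours $i$ and $n$ are sent to $\beta_i$, $\beta_i'$ and their half turns. A
half turn changes the sign in (KM5), so by Lemma~\ref{lem:up}(b) the map $-T^*$ satisfies (KM4--6) for the
single colour $n$.

For (KM4) with colours $i\leq r$ and $n$, let $D$ be either composite of $\beta_i^\rr$ and $(\beta_i')^\lr$. It
commutes with dots. By \eqref{eq:beta} and Lemma~\ref{lem:phi}(d),
\[
p_ip_i'\,D=-(x-z)^2 .
\]
Proposition~\ref{prop:cancel}(b) now gives $D=x-z$ for $i=1$, $D=z-x$ for $i=r$, and $D=1$ otherwise. In each
case $D=Q_{in}(x,z)=Q_{ni}(z,x)$, as required.

From now on we denote the images of the generators by the same symbols as the generators.

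\subsection{Relation (KM6)}
Put $D_{ijk}=\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2-\delta_{ik}\varepsilon(i,j)$. We have seen that $D_{nnn}=0$.
Bending the thick strands in Lemma~\ref{lem:up}(c) gives
\[
D_{jkn}=D_{njk}=D_{jnn}=D_{nnj}=0\qquad(j,k\leq r).
\]

The remaining triples $(i,j,k)$ are $(i,n,k)$ with $i,k\leq r$, and $(n,j,n)$ with $j\leq r$. In both cases
$j\notin\{i,k\}$, and we already know that $D_{jik}=0$. Using this, (KM4) and (KM5), we compute on $\E_j\E_i\E_k$:
\begin{align*}
(\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2)\tau_1
&=\tau_1\tau_2\tau_1^2-\tau_2^2\tau_1\tau_2\\
&=\tau_1\tau_2\,Q_{ji}(x_1,x_2)-Q_{ji}(x_2,x_3)\,\tau_1\tau_2
=\delta_{ik}\,\varepsilon(i,j)\,\tau_1 .
\end{align*}
So $D_{ijk}\tau_1=0$, and hence $D_{ijk}\,Q_{ij}(x_1,x_2)=0$.

The middle dot $x_2$ commutes with $D_{ijk}$, since $j\notin\{i,k\}$. Thus $D_{ijk}$ is killed by the nonzero
polynomial $Q_{ij}$ in the first dot of the source and the middle dot of the target. For $\E_iY\E_k$ these two
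letters are both tails, and for $Y\E_jY$ they are both heads. By Proposition~\ref{prop:cancel}(a), $D_{ijk}=0$.

\subsection{Relations (KM8--9)}
The bubble $\ca\,x^k\cu'$ of colour $n$ is $\kappa\sum_\xi(-1)^{|\xi|}B_\xi$. Here $B_\xi$ consists of $r$ nested
anticlockwise circles, coloured from the inside outwards by the letters of $\E_\xi$, with $k$ dots on colour $2$.
Evaluate the innermost circle, slide the resulting bubbles to the outside by \eqref{eq:slide}, and repeat. This gives
\[
B_\xi=\Res_{u_1}\cdots\Res_{u_r}\;u_2^k\,\prod_{i=1}^rO_i^-(u_i)\,\prod_{j=1}^{r-1}\frac1{u_{j+1}-u_j}.
\]
The $j$-th fraction is expanded in nonnegative powers of the variable that belongs to the outer of the circles $j$
and $j+1$. That is, it stands for
\[
\sum_{a\geq0}u_j^au_{j+1}^{-a-1}\quad\text{if }\xi_j=0,\qquad
-\sum_{a<0}u_j^au_{j+1}^{-a-1}\quad\text{if }\xi_j=1 .
\]
By homogeneity, only finitely many terms contribute to the residue. In the signed sum over $\xi$, the $j$-th
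fraction is therefore replaced by the formal delta function $\sum_{a\in\bZ}u_j^au_{j+1}^{-a-1}$, which sets
$u_j=u_{j+1}$.

For the bubble $\ca'x^k\cu$, the circles are clockwise and are nested in the opposite order. So each delta function
appears with a minus sign. It follows that the two residue formulas in (KM8--9) hold for colour $n$ with
\[
O_n^+(u)=\kappa\prod_{i=1}^rO_i^-(u),\qquad O_n^-(u)=(-1)^{r-1}\kappa\prod_{i=1}^rO_i^+(u).
\]
The product of these series is $(-1)^{r-1}(-1)^r=-1$. The leading term of $O_n^+(u)$ is
\[
\kappa\,(-1)^{\lambda_2+\dots+\lambda_n+r}\,u^{\lambda_1-\lambda_n}=(-1)^{\lambda_1}u^{-\ol_n}.
\]
This proves (KM8--9).

\subsection{Relation (KM7)}
Only the case of the single colour $n$ is left. We have $\sigma=-T^\lr$ and $\sigma'=-T^\rr$. Let $v$ be the dot on
$X$ minus the dot on $Y$. Equation \eqref{eq:side} holds for colour $n$, since it only uses (KM1--3) and (KM5). So
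$v$ commutes with $\sigma$ and $\sigma'$.

Since $s=z_1T-Tz_1$, rotating \eqref{eq:T} as in \eqref{eq:rot} gives
\[
\varphi_{X,X}^\rr=-\nu\,v^r\,T^\rr,\qquad\varphi_{X,X}^\lr=-\nu\,(-v)^r\,T^\lr .
\]
By Lemma~\ref{lem:phi}(d), both composites of these maps are $(-v^2)^r$. Hence
\begin{equation}\label{eq:generic}
v^{2r}(\sigma'\sigma-1)=0,\qquad v^{2r}(\sigma\sigma'-1)=0 .
\end{equation}

We now work on $\E_n\F_n\one_\lambda$ and put $m=\ol_n$. Let $\gamma$ be the curl on the left of the strand
$\one_\lambda\E_n$. It has degree $2m$, and $\sigma'\cu=\gamma\,\cu'$ and $\ca'\sigma=\ca\,\gamma$ by isotopy. By
\eqref{eq:EndY}, we can write $\gamma=\sum_{0\leq k\leq m}\gamma_kx^k$ with $\gamma_k\in\End(\one_\lambda)$. For either
dot $y$, equation \eqref{eq:side} gives
\[
y\,\sigma'\sigma-\sigma'\sigma\,y=\sigma'\cu\,\ca-\cu'\ca'\sigma
=\sum_k\gamma_k\,(x^k\cu'\ca-\cu'\ca\,x^k)=yG-Gy,
\]
where
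\[
G=\sum_{0\leq k\leq m}\gamma_k\sum_{a+b=k-1}x^a\cu'\ca\,x^b .
\]
So $\sigma'\sigma-1-G$ commutes with both dots. It is killed by $v^{2r}$, by \eqref{eq:generic} and because $v$ kills
cups. Proposition~\ref{prop:cancel}(b) gives
\[
\sigma'\sigma=1+G .
\]

It remains to identify $G$ with the sum $G'$ in (KM7). Both are zero if $m\leq0$, so let $m>0$ and $0\leq k<m$. The map
$\sigma x^k\cu'$ has degree $2k+1-m<1+m$. By adjunction and \eqref{eq:EndY}, every nonzero map $\one_\lambda\to XY$ has
degree at least $1+m$. So $\sigma x^k\cu'=0$, and therefore $Gx^k\cu'=-x^k\cu'$. On the other hand, (KM8--9) give
\[
G'x^k\cu'=\sum_{a\geq0}\Bigl(\sum_{c\geq0}O^-_{n,c}\,O^+_{n,k-a-c}\Bigr)x^a\cu'=-x^k\cu' .
\]
Write $G-G'=\sum_{b=0}^{m-1}g_b\,\ca\,x^b$ with $g_b\colon\one_\lambda\to YX$. We have just shown that
\[
\sum_{b=0}^{m-1}g_b\,O^+_{n,\,b+k-m+1}=0\qquad(0\leq k<m).
\]
As $O^+_{n,0}=\pm1$, the equations for $k=0,1,\dots$ give $g_{m-1}=0$, $g_{m-2}=0$, and so on. Hence $G=G'$.

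The relation on $\F_n\E_n\one_\lambda$ is proved in the same way. Exchange $(\sigma,\cu,\ca,O^+,m)$ with
$(\sigma',\cu',\ca',O^-,-m)$, and let $\gamma$ be minus the curl on the right of $\E_n\one_\lambda$. This completes the
proof of Theorem~\ref{thm:main}.\qed

\appendix
\section{A remark on the signs for $n=3$}\label{sec:signs}

The 2-functor in \cite[\S4.1]{MMV} is specified on downward generators. We write out ours in the same form. Abbreviating
$\E_1\E_2$ to $\E_{12}$, and underlining homological degree zero, we have
\[
X=\bigl(\E_{12}\langle-1\rangle\xrightarrow{\ \tau\ }\underline{\E_{21}}\bigr),\qquad
Y\cong\bigl(\underline{\F_{12}}\xrightarrow{\ \tau^*\ }\F_{21}\langle1\rangle\bigr).
\]
The dot of colour $3$ goes to the dot of colour $2$, and cups and caps go to signed sums of nested cups and caps.

By (KM6), the termwise block crossings $\E_1X\to X\E_1$ and $X\E_2\to\E_2X$ are chain maps, so they represent $\beta_1'$ and
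$\beta_2$. Thus the crossings $\F_3\F_1\to\F_1\F_3$ and $\F_2\F_3\to\F_3\F_2$ go to termwise sideways crossings. By
\eqref{eq:rot}, the two opposite crossings go to termwise sideways crossings multiplied by the difference of the dots on the
two strands of equal colour.

Finally, let $w=\tau_2\tau_1\tau_3\tau_2$. On $\E_{2121}$ we have $z_1w-wz_2=\tau_2\tau_3\tau_2=\tau_3\tau_2\tau_3-1$, which
equals $-1$ modulo the image of the differential. So $\nu=1$, and $T$ has components
\[
w\ \text{ on }\E_{1212},\qquad
\begin{pmatrix}\tau_2&-w\\-w&\tau_2\end{pmatrix}\ \text{ on }\E_{2112}\oplus\E_{1221},\qquad
-w\ \text{ on }\E_{2121}.
\]
These components form a chain map by the following consequences of (KM6):
\begin{gather*}
\tau_1w-w\tau_3=\tau_2\tau_1\quad\text{and}\quad\tau_3w-w\tau_1=\tau_2\tau_3\quad\text{on }\E_{1212},\\
\tau_1w-w\tau_3=\tau_3\tau_2\quad\text{on }\E_{2112},\qquad
\tau_3w-w\tau_1=\tau_1\tau_2\quad\text{on }\E_{1221}.
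\end{gather*}
The downward crossing of colour $3$ goes to $-T$.

These are the complexes and the diagrams of \cite[\S4.1]{MMV}. Apart from conventions for the signs in composites of
complexes, we depart from the arXiv version of that paper in three places.
\begin{enumerate}[(1),itemsep=4pt]
\item There the downward crossing of colour $3$ is sent to $T$. By Lemma~\ref{lem:up}(b), $T$ satisfies the upward form of
(KM5). The downward form requires $-T$.
\item There the crossings of colours $1$ and $2$ are multiplied by $(-1)^{\ol_1(\ol_2+1)}$, while the other crossings have
constant signs. The two sides of a three-coloured instance of (KM6) then acquire signs with ratio $(-1)^{\ol_3}$. So this
factor has to be omitted.
\item There the cup $\cu'$ and the cap $\ca'$ carry the factor $(-1)^{\lambda_3}$ instead of $\kappa=(-1)^{|\lambda|}$. By our
computation of the bubbles, this would make $O^+_{3,0}$ equal to $\pm(-1)^{\lambda_2}$, whereas (KM8) requires
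$(-1)^{\lambda_1}$.
\end{enumerate}

There is no other freedom than rescaling. By Lemmas~\ref{lem:hom} and \ref{lem:up}(a), adjunction and the basis theorem, the
image of each crossing, cup or cap involving the colour $n$ lies in a one-dimensional space once the images of the
1-morphisms are fixed.

\end{document}
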